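# Size-independent bounds on the dissimilarity of generalized Lotka–Volterra systems on networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Márquez, Chaib De Mares and Riascos compare two generalized Lotka–Volterra processes through the largest distance $\mathcal D_{\max}$ between their trajectories, which they evaluate numerically for up to twelve species. Here we prove bounds on this measure that hold for all times and any number of species. When the matrix of absolute interaction strengths has spectral radius below one, a structural change of size $d$ gives $\mathcal D_{\max}=O(d\log(1/d))$. The underlying estimate holds species by species, allows extinctions and covers changes in the governing equations. It is sharp already for three species. For positive definite interactions of arbitrary strength we prove a bound by a negative power of $\log(1/d)$, and a food chain shows that only the exponent can be improved. In both regimes, $\mathcal D_{\max}$ can be estimated on sparse networks at a cost independent of their size. For random sign changes we find the exact coupling strength beyond which the mean dissimilarity is infinite. At the strength used in the original study, divergence appears at a flip probability of order $N^{-1/4}$, and inverting a single clique causes blow-up more often than not.

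## 1 Introduction

The generalized Lotka–Volterra (gLV) equations are a standard description of ecological and microbial communities [1,2]. Their interaction matrices are usually inferred from data and are therefore uncertain. It is thus important to know how far two population trajectories can separate when their networks are close.

Following related work on diffusion and synchronization [3,4], Márquez, Chaib De Mares and Riascos [5] proposed to measure this separation directly. Their simulations indicate that small structural changes can have large effects, and that negative interactions drive a transition to instability. The measure has to be obtained by numerical integration, and its extension to large networks was left open.

Classical Lyapunov theory gives convergence to equilibrium [6,7], but does not estimate the separation of two transients. Logarithmic distances between trajectories decrease under suitable dominance conditions [8,9]. The input-to-state bounds of contraction theory, however, scale with the inverse of a contraction rate [10], and the relaxation rate of a gLV system vanishes at every extinction threshold. Recent work bounds the linear response at a feasible equilibrium [11] and examines perturbed trajectories in trait-structured models [12]. Unbounded growth, finite-size effects and rare mutualistic clusters on sparse graphs have been studied with cavity methods, mean-field closures and simulations [13–15]. We know of no earlier bound on the measure of Ref. [5] that is uniform in time, in network size and across extinction thresholds.

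In this work we obtain such bounds and examine their optimality. Theorem 1, the main result, gives the sharp modulus of continuity for weakly coupled networks. Theorem 2 treats strong but positive definite interactions. Theorem 3 locates the instability caused by sign changes, and Corollary 2 gives a reduced description of large networks. All results are analytical.

## 2 General Theory

We first fix the model and record criteria for boundedness and blow-up. We then derive the upper bounds, beginning with weak coupling.

### 2.1 The model and the dissimilarity measure

The reference process obeys the dimensionless gLV equations

$$
\dot x_i=x_ig_i,\qquad g_i=1-x_i-(\Lambda x)_i,\qquad i=1,\dots,N, \tag{1}
$$

where $\Lambda$ has zero diagonal. A modified process $x^\star$ starts from the same positive initial condition. We write its equations as

$$
\dot x_i^\star=x_i^\star g_i^\star,\qquad g_i^\star=1-x_i^\star-(\Lambda x^\star)_i+h_i(t), \tag{2}
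$$

with a continuous residual $h$. For a gLV process with matrix $\Lambda^\star$, we have $h=(\Lambda-\Lambda^\star)x^\star$. The dissimilarity of Ref. [5] and the structural distance are

$$
\mathcal D_{\max}=\sup_{t\ge0}\frac1{\mathcal N_0}\sum_i|x_i^\star(t)-x_i(t)|,\qquad
d=\frac1N\sum_{i,j}|\Lambda_{ij}-\Lambda^\star_{ij}|,
$$

where $\mathcal N_0=\sum_ix_i(0)$. If $x$ is bounded and $x^\star$ blows up, then $\mathcal D_{\max}=\infty$.

We put $u=x^\star-x$, $v_i=\log(x_i^\star/x_i)$ and $A=I+\Lambda$. The spectral radius is denoted by $\rho$, and inequalities between vectors or matrices are entrywise. Unless stated otherwise, $\ell\ge1$ satisfies $|\log x_i(0)|\le\ell$ for all $i$.

**Lemma 1.** *Let $x$ solve Eq. (1), and let $\Gamma_{ij}=\max(-\Lambda_{ij},0)$.*

*(a) If $\rho(\Gamma)<1$, then $x(t)\le e^\ell(I-\Gamma)^{-1}\mathbf 1$ for all $t\ge0$.*

*(b) Let $\pi$ be a probability vector and $c>0$. No solution defined on $[0,\infty)$ satisfies $\pi\cdot g\ge c\,\pi\cdot x$ for all large $t$.*

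*Proof.* The box in (a) contains $x(0)$, and on its $i$th upper face $g_i\le1-e^\ell<0$. For (b), Jensen's inequality shows that $V=\sum_i\pi_i\log x_i$ would satisfy $\dot V\ge ce^V$, which forces blow-up in finite time. ∎

### 2.2 Dissimilarity in weakly coupled networks

Let $B\ge|\Lambda|$ have $\rho(B)<1$. Choose $b\in(1,2]$ with $b\rho(B)<1$, and define

$$
Q=\sum_{m\ge0}(bB)^m,\qquad b'=\frac b{b-1}.
$$

Let $K$ be an upper bound for the row sums of $Q$. If the row sums of $B$ are at most $\kappa<1$, we can take $b=\min(2,\kappa^{-1/2})$ and $K=1/(1-\sqrt\kappa)$, whatever the value of $N$.

**Theorem 1.** *Let $x^\star$ solve Eq. (2) on $[0,\infty)$ with $|h_i(t)|\le f_i$, and set $\zeta=Q^3f$. Then, for every species $i$,*

$$
\sup_{t\ge0}|x_i^\star(t)-x_i(t)|\le15\,b'K^2\,\psi(\zeta_i), \tag{3}
$$

*where $\psi(\zeta)=\zeta\,[\ell+\log K+\log(1+1/\zeta)]$ and $\psi(0)=0$.*

The number $\zeta_i$ is a weighted sum over the walks that connect $i$ to modified nodes. No feasibility, hyperbolicity or lower bound on equilibrium abundances is assumed.

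The proof uses time-integrated abundances, which go back to Volterra and were combined with complementarity problems by Berthier [16]. Its first step adapts the running-maximum argument for the reflection map of Harrison and Reiman [17].

*Proof.* We repeatedly use the following consequence of $Q\ge0$:

$$
w\le bBw+\xi\quad\Longrightarrow\quad w\le bBw+\xi\le Q\xi. \tag{4}
$$

The map $\lambda\mapsto(\mathbf 1-\Lambda\lambda)^+$ is a contraction in the maximum norm weighted by $Q\mathbf 1$. Its fixed point $\lambda$ and the vector $s=A\lambda-\mathbf 1$ satisfy

$$
\lambda\ge0,\qquad s\ge0,\qquad \lambda_is_i=0. \tag{5}
$$

Also $\lambda_i\le K$, by Eq. (4). Put $L(t)=\ell+\log K+\log(1+t)$, $X=\int_0^tx$ and $X^\star=\int_0^tx^\star$. Integrating Eq. (2) gives

$$
\frac{d}{dt}e^{X_i^\star}=x_i(0)\exp\Big(t-(\Lambda X^\star)_i+\int_0^th_i\Big), \tag{6}
$$

and the same identity holds for $X$ with $h=0$.

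*Step 1: growth of the logarithmic distance.* Let $m_i=\max_{[0,t]}|X_i^\star-X_i|$ and $\nu=Bm+tf$. On $[0,t]$, the right sides of Eq. (6) for the two processes have a ratio between $e^{-\nu_i}$ and $e^{\nu_i}$. Since $e^{X_i}$ and $e^{X_i^\star}$ both start at 1, their ratio has the same bounds. Hence $m\le\nu$, and Eq. (4) gives $m\le\nu\le tQf$. Since $v=-A(X^\star-X)+\int_0^th$,

$$
|v_i(t)|\le m_i+\nu_i\le2t(Qf)_i. \tag{7}
$$

*Step 2: a lower bound for surviving species.* Let $Z=X^\star-t\lambda$ and $z_i=\max_{[0,t]}|Z_i|$, and now put $\nu=Bz+tf$. At any time $t'\le t$, the exponent in Eq. (6) is within $\nu_i$ of $(\lambda_i-s_i)t'$. Therefore

$$
e^{X_i^\star(t')}\le1+e^{\ell+\nu_i}\,t'e^{\lambda_it'},
$$

so $Z_i(t')\le\nu_i+L(t)$. If $\lambda_i=0$, then $Z_i\ge0$. If $\lambda_i>0$, then $s_i=0$ and

$$
e^{X_i^\star(t')}\ge1+K^{-1}e^{-\ell-\nu_i}(e^{\lambda_it'}-1)\ge e^{\lambda_it'-\nu_i-L(t)}.
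$$

Thus $z\le\nu+L(t)\mathbf 1$, and Eq. (4) bounds both sides by $tQf+KL(t)\mathbf 1$. For $\lambda_i>0$, it follows that

$$
\varphi_i(t):=\log\frac{\lambda_i}{x_i^\star(t)}
=\log\frac{\lambda_i}{x_i(0)}+(AZ)_i-\int_0^th_i\le\Phi_i(t), \tag{8}
$$

where $\Phi(t)=2tQf+2KL(t)\mathbf 1$.

*Step 3: relaxation without a spectral gap.* Fix $T>0$. Let $w=x^\star-\lambda$, $W_i=\max_{[0,T]}t|w_i(t)|$ and $\nu=BW+Tf$. On $[0,T]$,

$$
|t(g_i^\star+s_i+w_i)|\le\nu_i. \tag{9}
$$

At a positive maximum of $tw_i$ on $[0,T]$, we have $w_i+tx_i^\star g_i^\star\ge0$. Since $w_i\le x_i^\star$, this gives $tg_i^\star\ge-1$. Equation (9) then yields $tw_i\le1+\nu_i$.

Negative values of $w_i$ occur only if $\lambda_i>0$. In that case consider

$$
\Psi=-tw_i+b'\varphi_i,
$$

whose two terms never have opposite signs. At a positive maximum of $\Psi$ attained at $t>0$, we have $w_i<0$ and

$$
0\le\dot\Psi=|w_i|-(tx_i^\star+b')g_i^\star.
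$$

Hence $g_i^\star\le|w_i|/b'$. Equation (9), with $s_i=0$, gives $t|w_i|(1-1/b')\le\nu_i$, that is, $t|w_i|\le b\nu_i$. The last inequality is trivial if the maximum is at $t=0$. By Eq. (8), $\Psi\le b\nu_i+b'\Phi_i(T)$ throughout $[0,T]$.

Combining the two signs, and using $b\le b'$, we obtain

$$
W\le b\nu+b'\Phi(T)\le bBW+3b'TQf+2b'KL(T)\mathbf 1.
$$

By Eq. (4), both $W_i$ and $\nu_i$ are at most $T\omega_i(T)$, where

$$
\omega_i(t)=3b'(Q^2f)_i+2b'K^2\frac{L(t)}t.
$$

Since $T$ was arbitrary, Eq. (9) shows that for all $t>0$,

$$
|x_i^\star(t)-\lambda_i|\le\omega_i(t),\qquad g_i^\star(t)\le2\omega_i(t). \tag{10}
$$

The same bounds hold for the reference process, with $f=0$.

*Step 4: comparison of the abundances.* Let $U_i=\max_{[0,T]}|u_i|$. If $U_i>0$, it is attained at some $t>0$. Suppose first that $u_i(t)>0$. Then

$$
0\le\dot u_i=x_i^\star\,[-u_i-(\Lambda u)_i+h_i]+u_ig_i,
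\qquad \frac{u_i}{x_i^\star}=1-e^{-v_i}\le\min(1,|v_i|).
$$

If $u_i(t)<0$, exchange the roles of the two processes. In either case, Eqs. (7) and (10) give

$$
\begin{aligned}
U_i&\le(BU)_i+f_i+2\omega_i(t)\min\{1,2t(Qf)_i\}\\
&\le(BU)_i+f_i+6b'(Q^2f)_i+8b'K^2L(T)(Qf)_i.
\end{aligned}
$$

Since $f\le Qf\le Q^2f$, Eq. (4) yields $U_i\le15b'K^2L(T)\zeta_i$.

If $\zeta_i=0$, this proves the claim. Otherwise choose $T=1/\zeta_i$, which proves Eq. (3) on $[0,T]$. The function $L(t)/t$ decreases, so for $t\ge T$ Eq. (10) gives

$$
|u_i(t)|\le3b'\zeta_i+4b'K^2L(T)\zeta_i\le7b'K^2\psi(\zeta_i).\qquad∎
$$

**Corollary 1.** *Let $x^\star$ be a gLV process with $|\Lambda^\star|\le B$, and let $K$ also bound the column sums of $Q$. Then*

$$
\mathcal D_{\max}\le C\,d\log(e+1/d). \tag{11}
$$

*If $\Lambda-\Lambda^\star\ge0$ or $\Lambda-\Lambda^\star\le0$, then also $\mathcal D_{\max}\ge cd$. The positive constants depend only on $b$, $K$ and $\ell$.*

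*Proof.* Lemma 1(a) bounds all abundances by $e^\ell K$. We may thus take $f_i=e^\ell K\sum_j|\Lambda_{ij}-\Lambda_{ij}^\star|$, and the mean of the $\zeta_i$ is at most $e^\ell K^4d$. The function $\psi$ is increasing and concave, and $\mathcal N_0\ge e^{-\ell}N$. Jensen's inequality gives Eq. (11).

On $[0,1]$ the growth rates are bounded, so all abundances lie between two positive constants. Consider the identity

$$
(\Lambda-\Lambda^\star)X^\star(1)=v(1)+A\int_0^1u.
$$

Under the sign condition, the left side has $\ell^1$ norm at least $cNd$. The right side has $\ell^1$ norm at most $CN\mathcal D_{\max}$. ∎

The condition $\rho(B)<1$ cannot be weakened if all sign patterns are allowed. For $\Lambda=-B$ and a left Perron probability vector $\pi$, we have $\pi\cdot g=1+(\rho(B)-1)\,\pi\cdot x$. The solution is therefore unbounded whenever $\rho(B)\ge1$.

### 2.3 Dissimilarity under positive definite interactions

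Strong interactions can be stable when their signs are favorable, as in food chains. We now impose the Volterra–Lyapunov condition with unit weights and use the classical entropy function [6,7]. We write $\|z\|^2=N^{-1}\sum_iz_i^2$.

**Theorem 2.** *Suppose that $A=I+\Lambda$ and $I+\Lambda^\star$ have symmetric parts with eigenvalues at least $\delta>0$, and absolute row and column sums at most $S$. Suppose that all abundances in both processes remain at most $M$, where $M\ge1$. Assume of the initial condition only that $\|\log x(0)\|\le\ell$. Then, for $0<d\le1/2$,*

$$
\mathcal D_{\max}\le C\,[\log(1/d)]^{-\alpha},\qquad \alpha=\frac{\delta}{2\delta+4S},
$$

*where $C$ depends only on $\delta$, $S$, $M$ and $\ell$.*

For competitive networks, the abundance bound holds with $M=\max(1,\max_ix_i(0))$.

*Proof.* For a matrix with positive definite symmetric part, the complementarity problem (5) has a unique solution [18]. Define

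$$
H=\frac1N\sum_i\int_{\lambda_i}^{x_i}\frac{y-\lambda_i}{y}\,dy,\qquad r=\|x-\lambda\|.
$$

Then $\dot H=-N^{-1}[(x-\lambda)\cdot A(x-\lambda)+s\cdot x]\le-\delta r^2$. In particular $r^2$ is integrable, so $\lambda_i\le M$ and $H\ge r^2/(2M)$.

The $i$th integral in $H$ is at most $|x_i-\lambda_i|\,[1+\log^+(\lambda_i/x_i)]$. For $\lambda_i>0$,

$$
\log x_i(t)=\log x_i(0)-\Big(A\int_0^t(x-\lambda)\Big)_i.
$$

The operator norm of $A$ is at most $S$, so the Cauchy–Schwarz inequality gives

$$
H\le rE,\qquad E(t)=1+\log M+\ell+S\int_0^tr.
$$

We use this twice. With $\beta=\delta/S$, we have $\dot H\le-\beta H\dot E/E$, and hence $H\le CE^{-\beta}$. We also have $\dot H\le-\delta H^2/E^2$. Since $E$ is nondecreasing, this gives $H(t)\le E(t)^2/(\delta t)$. Eliminating $E$ yields $H\le Ct^{-\beta/(\beta+2)}$, and so

$$
\|x(t)-\lambda\|\le Ct^{-\alpha}. \tag{12}
$$

The modified process relaxes to its own equilibrium with the same bound.

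Next, $\dot v=-Au+(\Lambda-\Lambda^\star)x^\star$ and $|u_i|\le M|v_i|$. Gronwall's inequality gives

$$
N^{-1}\sum_i|u_i(t)|\le(M/S)\,d\,e^{SMt}.
$$

Up to time $T=\log(1/d)/(2SM)$, this is $O(\sqrt d)$. After time $T$, each process moves by at most $2CT^{-\alpha}$, by Eq. (12). Finally, $\mathcal N_0\ge e^{-\ell}N$ by Jensen's inequality. ∎

## 3 Results

We now apply the theory to increasingly complex networks. A three-species system and a food chain test the optimality of the two upper bounds. We then treat the sign changes and modified equations considered in Ref. [5], and end with the computation of the measure on large networks.

### 3.1 Optimality in a network with three species

**Proposition 1.** *There are pairs of competitive three-species networks with $x(0)=\mathbf 1$ that satisfy the hypotheses of Corollary 1 with $b=2$ and $K=15$, and for which $d\to0$ and $\mathcal D_{\max}\ge0.24\,d\log(1/d)$.*

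*Proof.* Take $\Lambda_{21}=1$, $\Lambda_{31}=1-\mu$ and $\Lambda_{32}=2$, with all other entries zero. The nilpotent matrix $B$ obtained by setting $\mu=0$ gives the stated $b$ and $K$. The solution is $x_1=1$, $x_2=(1+t)^{-1}$ and

$$
x_3(t)=\frac{e^{\mu t}(1+t)^{-2}}{1+\int_0^te^{\mu y}(1+y)^{-2}\,dy}.
$$

For large $\tau$, set $T=e^\tau/\tau$ and $\mu_0=\tau/T$. The reference and modified processes use $\mu=\mu_0+j/T$ with $j=0$ and $j=1$, respectively.

Since $e^{\mu T}=e^j\mu_0T^2$, the numerator at time $T$ is asymptotic to $e^j\mu_0$. We split the integral into three parts:

- On $[0,1/\mu_0]$ it tends to 1, by dominated convergence.
- On $[1/\mu_0,T/2]$ it is at most $\mu_0e^{\mu T/2}$, which tends to 0.
- On $[T/2,T]$ it tends to $e^j$, by the substitution $y=T-y'/\mu$ and dominated convergence.

Thus $x_3(T)\sim\mu_0e^j/(2+e^j)$. Here $d=1/(3T)$ and $\mu_0/\mathcal N_0=\tau d\sim d\log(1/d)$. The claim follows from $e/(2+e)-1/3>0.24$. ∎

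The logarithm arises because species 3 is first suppressed and then recovers late, so a small change in its growth rate shifts the recovery time. The example also shows that the rate $(\log t)/t$ in Eq. (10) is optimal.

### 3.2 Exponential amplification in a food chain

**Proposition 2.** *There are pairs of networks that satisfy the hypotheses of Theorem 2 with $\delta=1/4$, $S=15$, $M=50$ and a fixed $\ell$, and for which $d\to0$ and $\mathcal D_{\max}\ge c\,[\log(1/d)]^{-3}$.*

The construction makes species bloom one at a time, and each bloom multiplies the discrepancy left by the previous one. This resembles the divergence of asynchronous linear iterations [19].

*Proof.* For $k=1,\dots,n$, consider

$$
\dot z_k=z_k(1-z_k),\qquad
\dot x_k=x_k\big[1-x_k-\tfrac32z_k+6(x_{k-1}-x_{k+1})\big], \tag{13}
$$

with $x_0=x_{n+1}=0$. In the modified process, the coefficient $3/2$ for $k=1$ becomes $3/2-\varepsilon$, where $\varepsilon=2^{-n/2}$. The chain couplings are antisymmetric, so both matrices have the stated $\delta$ and $S$.

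To bound the abundances, put $\theta_k=(12/13)^{|k-j|}$ and $V_j=\sum_k\theta_kx_k$. Since $|\theta_{k+1}-\theta_k|\le\frac1{12}\min(\theta_k,\theta_{k+1})$, both processes satisfy

$$
\dot V_j\le\sum_k\theta_k(x_k-x_k^2/2)\le\sum_k\theta_k(2-x_k)\le50-V_j.
$$

Thus $x_j\le50$ for all times whenever all $x_k(0)\le2$.

*The reference trajectory.* Fix a large constant $\tau$, and set $t_k=k\tau$, $T=(n+\frac12)\tau$ and $z_k(t)=(1+e^{t_k-t})^{-1}$. Below, $c$ and $C$ are absolute constants, and $o(1)$ tends to zero as $\tau\to\infty$, uniformly in $k$ and $n$.

Let $\phi(y)=e^y(1+e^y)^{-3/2}$, so that $\phi(y)\le e^{-|y|/2}$ and $\int_{\mathbb R}\phi=2$. Consider the closed convex set of continuous functions on $[0,T]$ with

$$
0\le x_k(t)\le2e^{-|t-t_k|/2}. \tag{14}
$$

On this set define

$$
F_k(t)=\frac{E_k(t)}{1+\int_0^tE_k},\qquad
E_k(t)=\phi(t-t_k)\exp\Big(6\int_{t_k}^t(x_{k-1}-x_{k+1})\Big).
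$$

On either side of $t_k$, the exponent is at most $24e^{-\tau/2}$. For large $\tau$, the map $x\mapsto F$ therefore preserves the set. It is continuous, and its images have uniformly bounded derivatives. Schauder's theorem provides a fixed point, which is positive and solves Eq. (13). Its initial values satisfy $x_k(0)\le2$ and $|\log x_k(0)|\le k\tau+C$.

Divide $[0,T]$ into the windows $J_1=[0,3\tau/2]$ and $J_k=[t_k-\tau/2,t_k+\tau/2]$ for $k\ge2$. On $J_k$, Eq. (14) gives $E_k=(1+o(1))\phi(t-t_k)$. Since $\int_0^tx_k=\log(1+\int_0^tE_k)$,

$$
\int_{J_k}x_k=\log3+o(1),\qquad \int_{J_k}\max_{j\ne k}x_j=o(1). \tag{15}
$$

*Amplification.* Let $Y_k=\int_0^t(x_k^\star-x_k)$ and $P=\int_0^tz_1$. Then, exactly,

$$
\dot Y_k=\bar x_kv_k,\qquad
v_k=-Y_k+6(Y_{k-1}-Y_{k+1})+\varepsilon P\,\mathbf 1_{k=1}, \tag{16}
$$

where $\bar x_k=x_k(e^{v_k}-1)/v_k$, with $\bar x_k=x_k$ when $v_k=0$.

Suppose that $\max_k|Y_k|<\eta:=10^{-3}$ on $[0,T]$. For large $n$ we then have $|v_k|\le0.02$, so $m_k:=\int_{J_k}\bar x_k$ lies in $[1,2]$. As $P\le1+|t-t_1|$, the integral of $\bar x_1P$ is at most $C$, and its part outside $J_1$ is $o(1)$.

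Let $\sigma$ be $\varepsilon$ plus the value of $\max_j|Y_j|$ at the start of $J_k$. By Gronwall's inequality, $\max_j|Y_j|\le C\sigma$ on $J_k$. By Eq. (15), each $Y_j$ with $j\ne k$ changes by $o(1)\sigma$ there. For $k\ge2$, integrating the remaining equation across $J_k$ gives the update

$$
Y_k\longmapsto e^{-m_k}Y_k+6(1-e^{-m_k})(Y_{k-1}-Y_{k+1})+o(1)\sigma. \tag{17}
$$

In the first window, $Y$ starts at zero, and $\bar x_1P\ge c$ on $[t_1,t_1+1]$. Hence $J_1$ ends with $Y_1\ge c\varepsilon$ and $Y_j=o(1)\varepsilon$ for $j>1$.

We claim that at the end of $J_k$,

$$
\sigma_k:=Y_k=\max_j|Y_j|\ge2^{k-1}c\varepsilon,\qquad |Y_j|\le\sigma_k/10\quad(j>k).
$$

This holds for $k=1$. If it holds for $k$, then Eq. (17) gives

$$
\sigma_{k+1}\ge[5.4(1-e^{-1})-0.1-o(1)]\,\sigma_k\ge2\sigma_k.
$$

The other coordinates change by $o(1)\sigma_k$, so the claim holds for $k+1$. Thus $\sigma_n\ge c\,2^{n/2-1}$, which contradicts the supposition for large $n$.

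There is therefore a first time at which some $|Y_k|$ equals $\eta$. Up to that time, $|x_k^\star-x_k|\le x_k$. If $U=\sup_t|x_k^\star-x_k|$, Eq. (14) gives

$$
\eta\le\int_{\mathbb R}\min(U,2e^{-|y|/2})\,dy\le8\sqrt{2U}.
$$

So $U$ is bounded below independently of $n$.

Finally, add $n^3$ isolated species of abundance 1. Then $\|\log x(0)\|$ is bounded, $\mathcal D_{\max}\ge c/n^3$, and $\log(1/d)$ is of order $n$. ∎

In this globally stable network, an exponentially small change in one interaction alters an abundance by a fixed amount. Since $\max_i|\log x_i(0)|=O(n)$, no size-independent analogue of Eq. (11) with a constant polynomial in $\ell$ holds under the hypotheses of Theorem 2.

### 3.3 Random sign changes in networks with cliques

Let $G$ be a connected undirected graph with $N\ge3$ nodes, degrees at most $\Delta$, and adjacency spectral radius $\rho_G$. Each ordered pair of adjacent nodes, called a link, receives an independent weight $\Lambda_{ij}$ uniform on $(0,a]$. The matrix $\Lambda^\star$ reverses each sign independently with probability $q>0$. The simulations of Ref. [5] use $a=1$ and $q=1-p$, on three four-node cliques joined by a triangle.

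**Theorem 3.** *The following hold, with positive constants $c$ and $C$ that depend only on $a$, $\Delta$ and $\ell$.*

*(i) If $a\rho_G<1$, then $\mathcal D_{\max}$ is bounded over all realizations. If $a\Delta<1$, then $cq\le\langle\mathcal D_{\max}\rangle\le Cq$.*

*(ii) If $a\rho_G>1$, the modified process blows up in finite time with positive probability. Hence $\langle\mathcal D_{\max}\rangle=\infty$ for every $q>0$.*

*(iii) If $a=1$, then*

$$
1-e^{-cNq^4}\le\Pr(\mathcal D_{\max}=\infty)\le CNq^4.
$$

*Proof.* The reference process is competitive and therefore bounded. Let $\Gamma$ be the negative part of $\Lambda^\star$.

(i) Boundedness follows from Lemma 1(a). Now let $a\Delta<1$. Take $B$ equal to $a$ times the adjacency matrix, and choose $b$ with $ab\Delta<1$. Since $\Lambda-\Lambda^\star\ge0$ and $\langle d\rangle\ge aq$, Corollary 1 gives the lower bound.

Each flipped link adds at most a constant $C_0$ to one coordinate of $f$. Expand

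$$
Q^3=\sum_m\binom{m+2}2(bB)^m.
$$

For one link, the $m$th term is supported on at most $\Delta^m$ nodes and has total mass at most $C_0\binom{m+2}2(ab\Delta)^m$. The function $\psi$ is concave and subadditive. The link therefore contributes to $\sum_i\psi(\zeta_i)$ at most

$$
\sum_m\Delta^m\,\psi\Big(C_0\tbinom{m+2}2(ab)^m\Big)\le C\sum_m(m+1)^3(ab\Delta)^m<\infty.
$$

By Theorem 1, $\mathcal D_{\max}$ is at most $C/N$ times the number of flipped links. Taking expectations gives the upper bound.

(ii) With positive probability, all links are flipped and their weights are so close to $a$ that $\rho(\Gamma)>1$. The left Perron probability vector then gives $\pi\cdot g^\star=1+(\rho(\Gamma)-1)\,\pi\cdot x^\star$, and Lemma 1(b) applies.

(iii) A strongly connected component of $\Gamma$ with at most three links is a single node or a directed cycle. Its spectral radius is almost surely below one. By Lemma 1(a), divergence thus requires a connected set of four flipped links. There are at most $CN$ connected sets of four links, which proves the upper bound.

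For the lower bound, take a node $i$ with two neighbors $j$ and $m$. Consider the event on which:

- The four links between $i$ and $\{j,m\}$ are flipped and have weights above $0.9$.
- Any links between $j$ and $m$ have weights below $0.1$.
- If $q>1/2$, all links acting on the triple from outside are flipped.
- If $q\le1/2$, those links have weights below $e^{-\ell}/\Delta$, and no link acting on an outside neighbor of the triple is flipped.

This event has probability at least $cq^4$. In the last case, the outside neighbors stay below $e^\ell$. In both cases, outside species therefore lower each growth rate in the triple by at most 1. Consequently,

$$
3g_i^\star+2g_j^\star+2g_m^\star\ge0.6x_i^\star+0.5(x_j^\star+x_m^\star)
\ge\tfrac15(3x_i^\star+2x_j^\star+2x_m^\star),
$$

and Lemma 1(b) gives blow-up.

The event involves only nodes within distance 3 of $i$. At least $N/(\Delta+1)$ nodes have two or more neighbors, and among them we can greedily choose $cN$ at mutual distance greater than 6. The corresponding events are independent, which proves the lower bound. ∎

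For the twelve-node network of Ref. [5], grouping the triangle nodes and the remaining nodes gives the quotient matrix $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$. Hence $\rho_G=2+\sqrt3$, and the critical coupling is $a=2-\sqrt3$. At $a=1$, the true ensemble mean is infinite for every $p<1$, although a finite sample need not contain a divergent realization. By (iii), the onset of divergence moves to $q=0$ as the network grows.

### 3.4 Sign inversion within one clique

Ref. [5] reports that the dynamics remain stable when all signs in one clique are inverted. For the model as specified there, we obtain a different conclusion.

**Proposition 3.** *In the twelve-node network with $a=1$, invert all signs in one clique, and let $\Gamma$ be its $4\times4$ weight matrix. For every positive initial condition, the modified process is bounded if $\rho(\Gamma)<1$ and blows up in finite time if $\rho(\Gamma)>1$. The second case has probability greater than $1/2$.*

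*Proof.* The first case is Lemma 1(a). Suppose that $\rho=\rho(\Gamma)>1$ and that the solution exists for all time. Let node 1 be the node of the clique on the triangle, and let $\pi$ be the left Perron probability vector of $\Gamma$. Then

$$
\rho\pi_1=\sum_{i\ne1}\pi_i\Gamma_{i1}\le1-\pi_1,
$$

so $\pi_1<1/2$. The two outside neighbors of node 1 experience only competition, so each has $\limsup x^\star\le1$. Therefore, as $t\to\infty$,

$$
\pi\cdot g^\star\ge1-2\pi_1-o(1)+(\rho-1)\,\pi\cdot x^\star,
$$

which contradicts Lemma 1(b).

For the probability, apply the arithmetic–geometric mean inequality to $\rho\pi_j=\sum_{i\ne j}\pi_i\Gamma_{ij}$ and multiply over $j$. This gives

$$
\rho\ge3\Big(\prod_{i\ne j}\Gamma_{ij}\Big)^{1/12}.
$$

The variable $-\sum_{i\ne j}\log\Gamma_{ij}$ has a gamma distribution with mean 12. The median of a gamma distribution is below its mean [20], and $12<12\log3$. ∎

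If the two directions of each edge share a weight, the same proof applies with six independent weights.

### 3.5 Modified equations and large networks

Theorem 1 does not require the modified process to be of gLV type. Consider the model of Ref. [5] in which the interaction term is $\sum_j\Lambda_{ij}(x_j^\star)^\gamma$. Suppose that the absolute row sums of $\Lambda$ are at most $\kappa<1$, and let $M=\max(e^\ell,2/(1-\kappa))$. For $\gamma$ close to 1, we have $1-M+\kappa M^\gamma<0$, so all $x_i^\star$ remain at most $M$. The residual then satisfies $|h_i|\le C|\gamma-1|$, and Theorem 1 gives

$$
\mathcal D_{\max}\le C\,|\gamma-1|\log\frac1{|\gamma-1|},
$$

with $C$ depending only on $\kappa$ and $\ell$.

The bounds also remove the need to integrate the whole network. Below, distances and degrees refer to the undirected graph formed by the links of both matrices.

**Corollary 2.** *Let the degrees be bounded and $\mathcal N_0/N$ be known. Assume either*

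*(A) the absolute row sums of $\Lambda$ and $\Lambda^\star$ are at most $\kappa<1$, or*

*(B) the hypotheses of Theorem 2.*

*For small $\eta>0$, one can estimate $\mathcal D_{\max}$ to within $\eta$, with probability at least $0.99$, by integrating up to a time $T$ on $O(\eta^{-2}\log(1/\eta))$ randomly centered balls of radius $R$. Neither $T$ nor $R$ depends on $N$. In case (A), one can take $T=O(\eta^{-1}\log(1/\eta))$ and $R=O(\log(1/\eta))$.*

*Proof.* By Eq. (10) or (12), restricting the supremum to $[0,T]$ costs $O(\eta)$. Here $T$ is as stated in case (A), and $T=O(\eta^{-1/\alpha})$ in case (B).

In case (A), delete the links acting on the ball around $i$ from outside. This is a modification whose residual is bounded and supported at distance $R$ from $i$. Expanding $Q^3$ gives

$$
\zeta_i\le C\sum_{m\ge R}\binom{m+2}2(b\kappa)^m.
$$

By Theorem 1, the error at $i$ is exponentially small in $R$, uniformly in time.

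In case (B), restrict to the ball the equation $\frac d{dt}\log x=\mathbf 1-A\min(x,M)$, which the true trajectory solves on the whole network. Let $e_r(t)$ be the largest error in $\log x_j$ within distance $r$ of $i$. Then $e_R\le2SMt$, and $e_r\le SM\int_0^te_{r+1}$ for $r<R$. Hence

$$
e_0(t)\le\frac{2(SMT)^{R+1}}{(R+1)!}\qquad(t\le T),
$$

so $R=O(T)$ suffices. The same arguments apply to $\Lambda^\star$.

Each function $|u_i(t)|$ is bounded and Lipschitz, with constants independent of $N$. It is therefore enough to estimate its mean over $i$ at $O(T/\eta)$ times. Hoeffding's inequality and a union bound give the stated number of samples. ∎

## 4 Discussion

The results separate three regimes for the dissimilarity of Ref. [5]. Under weak coupling, structural distance controls $\mathcal D_{\max}$ up to a logarithm, and for random sign changes with $a\Delta<1$ the mean dissimilarity is proportional to the flip probability. Under strong but positive definite interactions, the measure remains continuous uniformly in network size, yet exponentially small changes can have polynomially large effects. This gives a rigorous form to the observation that subtle structural changes can matter. For random sign changes above the critical coupling, the mean dissimilarity is infinite, and the probability of divergence is the more informative quantity.

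Some questions remain open. The exponents in Theorem 2 and Proposition 2 do not match. The food chain also uses exponentially small initial abundances, and we have not determined the optimal modulus for positive definite interactions when these are uniformly bounded below. Finally, for the strongly coupled random networks of Ref. [5], our results locate the onset of divergence but do not give the distribution of $\mathcal D_{\max}$ over bounded realizations.
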